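\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.96in]{geometry}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\HH}{\{-1,1\}^n}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\pd}{\partial}
\DeclareMathOperator{\Cov}{Cov}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Sharp $L^p$-Poincar\'e inequality on the Hamming cube]{Sharp constant in the $L^p$-Poincar\'e inequality on the Hamming cube for large $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C_p$ be the best dimension-free constant in the inequality $\|f-\bE f\|_p\le C_p\|\nabla f\|_p$ on the Hamming cube. By the central limit theorem it is at least the corresponding Gaussian constant. Equality is classical for $p=2$. For $p=1$ it was recently proved by Han and Wang, answering a question of Ivanisvili, Li, van Handel and Volberg. We prove that equality holds for every sufficiently large $p$. The constant is given by a one-dimensional eigenvalue problem, and $C_p/\sqrt p\to0.7651\ldots$. In place of Gaussian symmetrization, which fails on the cube, we use a sharp Bellman function inequality and a maximum principle for an integrated distribution function.
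\end{abstract}
\maketitle

\section{Introduction}

For $f:\HH\to\bR$ put $\pd_jf=\frac12(f^{x_j\to1}-f^{x_j\to-1})$ and $|\nabla f|^2=\sum_j(\pd_jf)^2$. Let $C_p$ be the least constant such that
\begin{equation}\label{poi}
\|f-\bE f\|_p\le C_p\|\nabla f\|_p
\end{equation}
for all $n$ and $f$. Let $C_p^\gamma$ be the analogous constant in Gaussian space. Testing on smooth functions of normalized sums of coordinates gives $C_p\ge C_p^\gamma$. The basic question is whether the cube is any worse than its Gaussian limit.

One has $C_2=C_2^\gamma=1$. For $p=1$, Ben Efraim and Lust-Piquard \cite{BELP} obtained $C_1\le\pi/2$. Ivanisvili, Li, van Handel and Volberg \cite{ILHV} made this inequality strict and asked whether $C_1$ equals $C_1^\gamma=\sqrt{\pi/2}$. Han and Wang \cite{HW} have proved that it does. Estimates for $1<p<2$ can be found in \cite{INV}.

As far as we know, $C_p$ has not been determined for any $p>2$. Let $G$ be a standard normal variable with density $\phi$. Linear functions give $C_p\ge\|G\|_p\approx0.607\sqrt p$. The argument of Aida and Stroock \cite{AS} gives $C_p\le(1+o(1))\sqrt p$. For even $p$ the bound $C_p\le\frac\pi2\|G\|_p\approx0.953\sqrt p$ is proved in \cite{BELP}; it matches the Gaussian bound of Maurey and Pisier \cite{Pi}.

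Define
\begin{equation}\label{lambda}
\la=K_p^{-p}=\inf_{F(0)=0}\frac{\int_0^\infty|F'|^p\phi}{\int_0^\infty|F|^p\phi}.
\end{equation}
Odd extension shows that $K_p\le C_p^\gamma\le C_p$.

\begin{theorem}\label{main}
There is an absolute constant $p_0$ such that for every real $p\ge p_0$, every $n$, and every nonconstant $f:\HH\to\bR$,
$$\|f-\bE f\|_p<K_p\|\nabla f\|_p.$$
Hence $C_p=C_p^\gamma=K_p$ for all $p\ge p_0$. Moreover,
\begin{equation}\label{asym}
\lim_{p\to\infty}\frac{C_p}{\sqrt p}=\max_{\sigma>0}\,e^{-\sigma^2/2}\int_0^\sigma e^{y^2/2}dy=0.7651\ldots
\end{equation}
\end{theorem}

This is a nonlinear counterpart of the fact that the Khintchine constants for $p\ge2$ are Gaussian \cite{Ha}. We have not computed $p_0$, and the range $2<p<p_0$ is left open.

In Gaussian space one reduces \eqref{poi} to dimension one by Ehrhard's symmetrization \cite{Eh}. Nothing so general holds on the cube. For example, $f=x_1$ has $|\nabla f|=1$ and $\bE|f|=1$, while a centered $1$-Lipschitz function in Gaussian space has $\bE|f|\le\sqrt{2/\pi}$.

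We proceed as follows. Let $h$ be the minimizer in \eqref{lambda}, extended as an odd function. We write an extremizer on the cube as $h(U)$ and scale it so that
$$\bE(\pm U-t)_+^5\le\bE(G-t)_+^5\qquad(t\ge0),$$
with equality somewhere. The inequality of Section \ref{bell} and the Euler--Lagrange equation give a differential inequality for the difference of the two sides. A maximum principle then shows that equality cannot occur.

Several of these ideas have classical sources. Comparison with a one-dimensional model follows Talenti \cite{Ta} and Kr\"oger \cite{Kr}; see \cite{LW} for the weighted $p$-Laplacian. Bakry and Ledoux \cite{BL} derived such a comparison from a sharp functional inequality. Truncated powers were used for Rademacher sums by Eaton \cite{Ea} and Pinelis \cite{Pin}. Section \ref{bell} uses induction as in Bobkov \cite{Bob} and Lata\l a--Oleszkiewicz \cite{LO}, and Legendre transforms of solutions of the heat equation as in \cite{IV,INV}.

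\section{Bellman function inequality}\label{bell}

For $\tau\ge0$ and $x\ge0$ put
$$H_j(a,\tau)=\frac1{j!}\bE(a+\sqrt\tau G)_+^j,\qquad \Psi_\tau(x)=\sup_{a\in\bR}\big(ax-H_5(a,\tau)\big).$$
The function $\Psi_\tau$ is convex and continuous, and $\Psi_\tau(0)=0$. For $x>0$ the supremum is attained where $H_4(a,\tau)=x$. Let $J_\tau(x)$ be the value of $H_3$ there. Since $\pd_aH_j=H_{j-1}$ and $\pd_\tau H_5=\frac12H_3$,
\begin{equation}\label{leg}
\Psi_\tau'=a,\qquad\Psi_\tau''=1/J_\tau,\qquad\pd_\tau\Psi_\tau=-J_\tau/2.
\end{equation}
We have $\Psi_0(y^4/4!)=4y^5/5!$ and $J_0(y^4/4!)=y^3/3!$. As $J_0$ is concave, Jensen's inequality gives $J_\tau\le J_0$.

Write $\Psi=\Psi_1$ and $m_j(t)=\bE(G-t)_+^j/j!$. Gaussian integration by parts gives $m_3=5m_5+tm_4$, so
\begin{equation}\label{gauss}
\Psi'(m_4(t))=-t,\qquad\Psi(m_4(t))=-tm_4(t)-m_5(t)=4m_5(t)-m_3(t).
\end{equation}

\begin{theorem}\label{key}
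Let $p\ge30$ and $\xi(y)=\int_0^y(r^3/6)^{1/p}dr$. For $Y:\HH\to[0,\infty)$ put $\mu_j=\bE Y^j/j!$. Then
\begin{equation}\label{keyineq}
\bE|\nabla\xi(Y)|^p\ge p\big(4\mu_5-\Psi(\mu_4)\big)-(p-1)\mu_3.
\end{equation}
\end{theorem}

By \eqref{gauss}, the Gaussian form of \eqref{keyineq} is an equality for every $Y=(G-t)_+$. This is why it can replace the isoperimetric inequality. For the proof put
$$k(r)=\tfrac19r^2+\tfrac79\big(1-\sqrt{1-r^2}\big),\qquad|r|\le1.$$

\begin{lemma}\label{two}
For $\tau\ge0$, $x>0$ and $|r|\le1$,
$$\frac{\Psi_\tau(x+xr)+\Psi_\tau(x-xr)}2-\Psi_\tau(x)\le\frac{x^2k(r)}{J_\tau(x)}.$$
\end{lemma}

\begin{proof}
The function $H_4$ is log-concave in $a$, so $H_2H_4\le H_3^2$. Cauchy--Schwarz gives $H_1H_3\ge\frac23H_2^2$. Thus $q=1/J_\tau$ satisfies
$$\frac{xq'}q=-\frac{H_2H_4}{H_3^2}\ge-1,\qquad\frac{x^2q''}q=\frac{H_4^2(3H_2^2-H_1H_3)}{H_3^4}\le\frac73.$$
For $0\le r<1$ let $q_\pm=q(x\pm xr)$ and $Q(r)=q_++q_-$. Since $xq(x)$ increases, $q_-\le\frac{1+r}2Q$. Therefore
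$$Q''\le\frac73\Big(\frac{q_+}{(1+r)^2}+\frac{q_-}{(1-r)^2}\Big)\le\frac73\,\frac{1+3r^2}{(1-r^2)^2}\,Q.$$
The function $S=(1-r^2)^{-7/6}$ has $S''/S=\frac73(1+\frac{10}3r^2)(1-r^2)^{-2}\ge Q''/Q$. Also $Q'(0)=S'(0)=0$, so $Q/S$ decreases. By the inequality of weighted means,
$$\frac{Q(r)}{2q(x)}\le(1-r^2)^{-7/6}\le\tfrac29+\tfrac79(1-r^2)^{-3/2}=k''(r).$$
Integrate twice in $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Define
$$B(x,m)=\inf_{\tau\ge0}\Big(\Psi_\tau(x)+\frac{\tau m}2\Big),\qquad
\Gamma(x_+,x_-,m)=\frac{(x_++x_-)^2}{4m}\,k\Big(\frac{x_+-x_-}{x_++x_-}\Big),$$
with $\Gamma(0,0,0)=0$. The function $\sqrt k$ is convex, being the Euclidean norm of the pair of nonnegative convex functions $|r|/3$ and $\sqrt{7/18}\,|\sqrt{1+r}-\sqrt{1-r}|$. So $\Gamma$ is the square of a nonnegative convex function divided by $m$, and hence is convex.

Let $v=Y^4/4!$. Let $\Gamma_j$ be $\Gamma$ evaluated at the two values of $v$ on an edge in direction $j$ and at the average of $Y^3/3!$ over the ends of that edge. We claim that
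\begin{equation}\label{ind}
\bE\Psi_0(v)\le B(\mu_4,\mu_3)+\sum_{j=1}^n\bE\Gamma_j.
\end{equation}
For $n=0$ this follows from \eqref{leg} and $J_\tau\le J_0$.

For the induction step assume $Y\not\equiv0$, and let $\mu_j^\pm$ be the moments on the faces $x_n=\pm1$. Taking $a=-\tau^{2/3}$ shows that $\Psi_\tau(\mu_4)+\tau\mu_3/2\to\infty$ as $\tau\to\infty$. So the infimum defining $B(\mu_4,\mu_3)$ is attained at some $\tau$. At this point $J_\tau(\mu_4)\ge\mu_3$: if $\tau>0$ there is equality by \eqref{leg}, and if $\tau=0$ this is Jensen's inequality. Using the same $\tau$ on both faces, Lemma \ref{two} and the convexity of $\Gamma$ give
$$\frac{B(\mu_4^+,\mu_3^+)+B(\mu_4^-,\mu_3^-)}2-B(\mu_4,\mu_3)\le\Gamma(\mu_4^+,\mu_4^-,\mu_3)\le\bE\Gamma_n.$$
This proves \eqref{ind}.

Now consider an edge on which $Y=1\pm\delta$, where $0\le\delta\le1$. Direct calculation gives
$$\Gamma_j=\frac{\delta^2}{12}\cdot\frac{1+\frac{46}9\delta^2+\delta^4}{1+3\delta^2}\le\frac{\delta^2}{12}\Big(1+\frac{19}9\delta^2\Big).$$
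Put $\eps=3/p\le0.1$. In the power series of the two left sides below, the coefficients of $\delta^4,\delta^6,\dots$ are negative. Comparing with $\delta=1$ we get
\begin{align*}
\tfrac12\big((1+\delta)^{3-2\eps}+(1-\delta)^{3-2\eps}\big)&\ge1+(2^{2-2\eps}-1)\delta^2\ge1+2.48\,\delta^2,\\
\frac1{2\delta}\int_{1-\delta}^{1+\delta}r^\eps dr&\ge1-\Big(1-\frac{2^\eps}{1+\eps}\Big)\delta^2\ge1-0.031\,\delta^2.
\end{align*}
We have $(1+2.48\delta^2)(1-0.031\delta^2)^2\ge1+\frac{19}9\delta^2$. Hence $2\Gamma_j$ is at most the average of $(Y^3/6)^{1-2/p}(\pd_j\xi(Y))^2$ over the ends of the edge. By homogeneity this holds on every edge. Take $\tau=1$ in the definition of $B$ and apply \eqref{ind} and Young's inequality:
$$4\mu_5-\Psi(\mu_4)-\frac{\mu_3}2\le\frac12\,\bE\big[(Y^3/6)^{1-2/p}|\nabla\xi(Y)|^2\big]\le\frac1p\,\bE|\nabla\xi(Y)|^p+\Big(\frac12-\frac1p\Big)\mu_3.\qedhere$$
\end{proof}

\section{Gaussian extremizer}

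From now on $p$ is sufficiently large. The letters $c,C$ denote positive absolute constants, and the constants in $O(\cdot)$ and $\asymp$ are absolute too.

Testing with $F(s)=s$ and using the Maurey--Pisier bound $C_p^\gamma\le\frac\pi2\|G\|_p$ \cite{Pi}, we get $K_p\asymp\sqrt p$. The inequality $\int_0^\infty s|F|^p\phi\le p\int_0^\infty|F|^{p-1}|F'|\phi$ prevents a minimizing sequence in \eqref{lambda} from losing mass at infinity. So there is a minimizer $h$, which we may take nondecreasing. Extend it as an odd function and put
$$w=h',\qquad W=w^{p-1},\qquad g=|h|^{p-2}h.$$
The Euler--Lagrange equation is
\begin{equation}\label{ELg}
W(s)\phi(s)=\la\int_s^\infty g\phi.
\end{equation}
Thus $w>0$, and we normalize $w(0)=1$. The functions $h,g$ are smooth away from $0$ and belong to $C^6(\bR)$. Also $g^{(i)}(0)=0$ for $i\le6$. For $s>0$ define
$$z=\frac{\la g}W=\la\Big(\frac hw\Big)^{p-1},\qquad R=\frac{g'}g,\qquad P=\frac{W'}W=s-z,\qquad\zeta=\frac{z'}z=R-P.$$
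With $R_*=(p-1)\la^{1/(p-1)}\asymp\sqrt p$ we have
\begin{equation}\label{ode}
R=R_*z^{-1/(p-1)},\qquad R'=-\frac{R\zeta}{p-1},\qquad\zeta'=R'-1+z\zeta.
\end{equation}

\begin{lemma}\label{est}
The following hold for $s>0$.
\begin{enumerate}
\item[(a)] $0<\zeta<R$, $0<P<s$, $P'\le1$ and $R\ge(p-1)/s$. In particular $W$ increases and $1\le W\le e^{s^2/2}$.
\item[(b)] For $1\le i\le6$,
$$R^{(i)}=O(R^{i+1}/p),\qquad z^{(i)}=z\big(\zeta^i+O(R^i/\sqrt p)\big),\qquad\la g^{(i)}=zWR^i(1+O(1/p)).$$
\item[(c)] Let $s_*$ solve $s-R(s)=1$. Then $s_*\asymp\sqrt p$ and $z\ge1$ on $[s_*,\infty)$. On $[s_*,s_*+1]$ we have $\la g^{(6)}\phi\ge c$.
\item[(d)] $W\ge W/w\ge ce^{\sqrt s}$.
\item[(e)] There is an absolute $c_0>0$ such that $zR^i\le e^{-p}$ for $s\le c_0\sqrt p$ and $0\le i\le6$.
\item[(f)] The function $h_0(s)=h(s)-s$ satisfies $|h_0^{(i)}|\le Cp^{-1}(1+s)^5w$ for $0\le i\le6$.
\end{enumerate}
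\end{lemma}

\begin{proof}
By \eqref{ELg},
\begin{equation}\label{lap}
\frac1{z(s)}=\int_0^\infty e^{-V(s,y)}dy,\qquad V(s,y)=sy+\frac{y^2}2-\int_s^{s+y}R.
\end{equation}
As $R>0$, the usual bound for Mills' ratio gives $z\le s+1$, that is, $P\ge-1$.

(a) Near $0$ both $\zeta$ and $P$ are positive. At a zero of $\zeta$ we have $\zeta'=-1$, so $\zeta$ would stay negative afterwards. Then $z$ would be bounded and $\log W=s^2/2+O_p(s)$. This contradicts $\int w^p\phi<\infty$. Hence $\zeta>0$, so $z$ and $zR$ strictly increase and $R$ decreases.

Next, $P'=1-z\zeta=1-zR+zP$. At a first zero of $P$ we would have $zR\ge1$, and $P'<zP$ from there on. This forces $P\to-\infty$, which is impossible. So $P>0$, $h$ is convex, and $h\le sw$. The assertions follow.

(b) Put $\ell(s)=s-R(s)$, so that $\ell'\ge1$ and $z=\ell+\zeta$. First let $s\ge s_*$. Then $z\ge1$, $R\le R_*$ and $|R'|\le C$. Since $\pd_yV\ge\ell(s)$, the probability measure $ze^{-V}dy$ is stochastically dominated by the exponential law of rate $\ell(s)\ge1$. Also $0\le\pd_sV\le Cy$. Differentiating \eqref{lap} gives $\zeta\le C/\ell$.

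Suppose that $|\zeta^{(j)}|\le C/\ell$ on $[s_*,\infty)$ for all $j<i$. By \eqref{ode}, for $1\le j\le i$,
$$|\pd_s^{j+1}V|=|R^{(j)}(s)-R^{(j)}(s+y)|\le C/\ell(s).$$
Now $\zeta^{(i)}$ is a polynomial without constant term in the mixed moments of $\pd_sV,\dots,\pd_s^{i+1}V$, so $|\zeta^{(i)}|\le C/\ell$. As $z=\ell+\zeta\le C\ell$, we obtain
\begin{equation}\label{far}
|\zeta^{(i)}|\le C/z\le C(R/R_*)^{i+1}\qquad(s\ge s_*,\ 0\le i\le5).
\end{equation}
In particular $z\asymp1$ and $R\asymp\sqrt p$ on $[s_*,s_*+1]$.

For $s\le s_*$ we therefore have $z\le C$ and $R\ge c\sqrt p$. Repeated differentiation of \eqref{ode}, starting from $\zeta<R$, gives $|\zeta^{(i)}|\le CR^{i+1}/\sqrt p$ for $1\le i\le5$. By \eqref{far} this bound holds for all $s>0$. It implies (b), because the logarithmic derivatives of $R,z,g$ are $-\zeta/(p-1),\zeta,R$.

(c) Only the last assertion remains. For $s\le s_*-2$ we have $\zeta\ge-\ell\ge1$. Hence $\int_0^{s_*+1}z\le C$. Since $(\log W\phi)'=-z$, we get $W\phi\ge c$ on $[0,s_*+1]$. Now use (b).

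(d) For $s\le s_*$ we have $P\ge s-C$. For $s\ge s_*$, \eqref{far} gives $P\ge R/2\ge\frac12R_*s^{-1/(p-1)}$. So $P\ge s^{-1/2}$ for all $s\ge C$, and $W/w\ge\sqrt W\ge ce^{\sqrt s}$.

(e) Use $zR^i=(p-1)^i\la(h/w)^{p-1-i}\le p^6K_p^{-p}s^{p-1-i}$.

(f) We have $zR^i\le R_*^i(1+s)$. Together with (b) and (e) this gives $|P^{(i)}|\le C(1+s)^{i+1}$ for $i\le4$. Since $w'/w=P/(p-1)$, the claim follows for $2\le i\le6$. For $i=0,1$ integrate $0\le h_0''\le sw/(p-1)$.
\end{proof}

\section{Extremizer on the cube}\label{cube}

Suppose that the inequality in Theorem \ref{main} fails for some $n$. Let $f$ minimize $\bE|\nabla f|^p/\bE|f-\bE f|^p$ on $\HH$, with $\bE f=0$. The minimum $\la'$ is at most $\la$, and for every function $\varphi$ on the cube
\begin{equation}\label{ELc}
\bE\big[|\nabla f|^{p-2}\nabla f\cdot\nabla\varphi\big]=\la'\Cov(|f|^{p-2}f,\varphi).
\end{equation}
Put
$$U=h^{-1}(f),\qquad D_\pm(t)=m_5(t)-\frac1{5!}\bE(\pm U-t)_+^5\qquad(t\in\bR).$$
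Replace $f$ by its largest positive multiple for which
\begin{equation}\label{dom}
D_+\ge0\quad\text{and}\quad D_-\ge0\qquad\text{on }[0,\infty).
\end{equation}
Since $U$ is bounded and $m_5>0$, this multiple exists, and one of $D_\pm$ vanishes somewhere on $[0,\infty)$. Changing the sign of $f$ if necessary, we have
\begin{equation}\label{touch}
D_+(t_0)=0\quad\text{for some }t_0\ge0.
\end{equation}
We will contradict \eqref{touch} in Section \ref{end}. It is not used before then. So everything proved for $D:=D_+$ in this section and the next also holds for $D_-$, with $U$ replaced by $-U$.

We use Taylor's formula in the following form. Let $F\in C^3[0,\infty)$ vanish at $0$ with five derivatives. Let $F$ be $C^6$ on each side of a point $T$, at which $F^{(4)}$ and $F^{(5)}$ jump by $a_4$ and $a_5$. Then
\begin{equation}\label{tay}
\bE F((\pm U)_+)-\bE F(G_+)=a_4D_\pm'(T)-a_5D_\pm(T)-\int_0^\infty F^{(6)}D_\pm,
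\end{equation}
provided $\int_0^\infty|F^{(6)}|m_5<\infty$. In particular, put
$$d_\pm=\la\int_0^\infty g^{(6)}D_\pm=\la\bE g(G_+)-\la\bE g((\pm U)_+),\qquad d=d_++d_-.$$
Then $\la\bE g(U)=d_--d_+$. Also $d_\pm>0$, because $g^{(6)}>0$ on $(0,\infty)$ and $U$ is bounded. All errors below are measured in units of $d$.

For $t\in\bR$ let
$$\omega_t(s)=\frac{(s-t)_+^3}6,\qquad\chi_t(u)=\int_0^u\frac{\omega_t}W.$$
The function $\chi_t$ is nondecreasing and bounded. By \eqref{ELg},
\begin{equation}\label{gid}
\la\,\bE g(G)\chi_t(G)=m_3(t).
\end{equation}

Let $Y=(U-t)_+$. Regarded as functions of $f=h(U)$, the quantities $\chi_t(U)$ and $\xi(Y)$ have derivatives $\omega_t/w^p$ and $\omega_t^{1/p}/w$. So by Jensen's inequality $\pd_j\xi(Y)=\alpha_j\pd_jf$ and $\pd_j\chi_t(U)=\alpha_j'\pd_jf$, with $0\le\alpha_j^p\le\alpha_j'$. H\"older's inequality now gives a pointwise inequality of Stroock--Varopoulos type,
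$$|\nabla\xi(Y)|^p\le|\nabla f|^{p-2}\nabla f\cdot\nabla\chi_t(U).$$
By \eqref{ELc}, $\bE|\nabla\xi(Y)|^p\le\la\Cov(g(U),\chi_t(U))$.

The moments $\mu_j=\mu_j(t)$ of $Y$ are $\mu_5=m_5-D$, $\mu_4=m_4+D'$ and $\mu_3=m_3-D''$. Let $-b(t)$ be the slope of the chord of $\Psi$ between $m_4(t)$ and $\mu_4(t)$, with $b(t)=t$ if these coincide. Theorem \ref{key} and \eqref{gauss} give
$$m_3+(p-1)D''+pbD'-4pD\le\la\Cov(g(U),\chi_t(U)).$$
With $p'=p/(p-1)$ and $z(0)=0$ we rewrite this as
\begin{equation}\label{L}
LD:=D''+\beta D'-4p'D\le\frac\Sigma{p-1},
\end{equation}
where
$$\beta(t)=\frac{pb(t)-z(t_+)}{p-1},\qquad\Sigma(t)=\la\Cov(g(U),\chi_t(U))-m_3(t)-z(t_+)D'(t).$$
From now on $L$ is a fixed linear operator.

\begin{lemma}\label{drift}
We have $\mu_4(t)\le C\phi(t)$ for $t\ge0$, and
$$-C\le\beta\le t+\frac{w'}w+\frac C{1+t}\quad(t\ge0),\qquad p'(t-C)\le\beta\le C\quad(t\le0).$$
\end{lemma}

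\begin{proof}
By \eqref{dom}, $\|U_+\|_4\le\|G_+\|_5\le2$. So for $t\le1$ we have $\|(U-t)_+\|_4\le3-t$, whence $\mu_4(t)\le m_4(t-3)$. For $t\ge1$,
$$\mu_4(t)\le t\mu_5(t-1/t)\le tm_5(t-1/t)\le C\phi(t)\le m_4(t-C').$$
By \eqref{gauss} and the convexity of $\Psi$, it follows that $b(t)\ge t-C$ for all $t$.

Comparison with the chord starting at $0$ gives $b\le-\Psi(m_4)/m_4=t+m_5/m_4$. This bound increases with $t$, and for $t\ge0$ it is at most $t+C/(1+t)$. Finally, $\beta=p'b$ for $t\le0$, and $\beta=t+w'/w+p'(b-t)$ for $t\ge0$.
\end{proof}

At a negative interior minimum of a function $v$ one has $Lv>0$. So the maximum principle holds: if $Lv\le0$ on an interval and $\liminf v\ge0$ at both ends, then $v\ge0$. It applies to functions that are $C^1$ and piecewise $C^2$, using one-sided second derivatives. We need two barriers:
$$\psi(t)=\begin{cases}e^{-At},&t\le0,\\ e^{-t^2/2}(1+t)^{-A}/w(t),&t\ge0,\end{cases}\qquad\qquad\nu(t)=(A-t)^4.$$
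For a sufficiently large absolute constant $A$, which we now fix,
\begin{equation}\label{bar}
L\psi\ge\psi\ \text{ on }\bR,\qquad L\nu\le-(1+|t|)^3\ \text{ on }(-\infty,0].
\end{equation}
Indeed, with $\gamma=-\psi'/\psi$ we have $L\psi/\psi=\gamma(\gamma-\beta)-\gamma'-4p'$. For $t<0$, $\gamma=A$. For $t\ge0$, $\gamma=t+w'/w+A/(1+t)$, so $\gamma\ge(1+t)/2$, $\gamma-\beta\ge(A-C)/(1+t)$ and $\gamma'\le2$. For the second barrier, $L\nu\le12(A-t)^2-4p'(A-C)(A-t)^3$ when $t\le0$.

By the maximum principle, for any $\delta\ge0$ and $t_1\in\bR$,
\begin{equation}\label{prop}
LD\le\delta\psi\text{ on }[t_1,\infty)\ \text{ and }\ D(t_1)\ge\delta\psi(t_1)\quad\Longrightarrow\quad D\ge\delta\psi\text{ on }[t_1,\infty).
\end{equation}
For bounds in the other direction we use an elementary fact.

\begin{lemma}\label{grow}
Let $s_1<s_2\le\min(T,s_1+1)$ and $\eta\ge0$. Suppose that $v\in C^2[s_1,T]$, $v\ge0$, and $v''\le C(v+v'+\eta)$ wherever $v'>0$. Then
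$$v(T)+v'(T)_+\le e^{(C+1)(T-s_1)}\Big(\frac{2v(s_2)}{s_2-s_1}+\eta\Big).$$
\end{lemma}

\begin{proof}
Let $a=v(s_2)/(s_2-s_1)$. The minimum of $v(s)-a(s-s_1)$ on $[s_1,s_2]$ is attained at some $s>s_1$. At this point $v\le a$ and $v'\le a$. The function $E=v+v'_++\eta$ satisfies $E'\le(C+1)E$ almost everywhere. Integrate from $s$ to $T$.
\end{proof}

\section{Estimates of the source term}

\begin{lemma}\label{S1}
For $t\ge0$ we have $\Sigma(t)\le Cd\,\phi(t)/W(t)$.
\end{lemma}

\begin{proof}
Let $\Theta=\la g\chi_t$, which vanishes on $(-\infty,t]$, and let $R_j=g^{(j)}/g$. Since $\la g\chi_t'=z\omega_t$, for $s>t$ we have
\begin{equation}\label{theta}
\Theta^{(m)}=R_m\Theta+\sum_{j=0}^{m-1}(R_jz\omega_t)^{(m-1-j)}.
\end{equation}
Take $m=6$ and $0\le i\le3$. By Lemma \ref{est}(b), the coefficient of $\omega_t^{(i)}\ge0$ in the sum is
$$z\Big[\sum_{j=0}^{5-i}\binom{5-j}iR^j\zeta^{5-i-j}+O\big(R^{5-i}/\sqrt p\big)\Big].$$
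It is positive, because $\zeta>0$ and the term $j=5-i$ equals $R^{5-i}$. Thus $\Theta^{(6)}\ge0$.

By \eqref{theta} the jumps at $t$ are $a_4=z$ and $a_5=z(R+4\zeta)\ge0$, and both vanish if $t=0$. From \eqref{dom}, \eqref{tay} and \eqref{gid} we get $\bE\Theta(U)-m_3(t)\le z(t)D'(t)$. Therefore
$$\Sigma(t)\le(d_+-d_-)\,\bE\chi_t(U)\le d\,\mu_4(t)/W(t),$$
and Lemma \ref{drift} finishes the proof.
\end{proof}

By Lemma \ref{est}(d),
\begin{equation}\label{ratio}
\frac{\phi(t)}{W(t)}\le C(1+t)^Ae^{-\sqrt t}\,\psi(t)\qquad(t\ge0).
\end{equation}
Hence $LD\le C(d/p)\psi$ on $[0,\infty)$. In particular Lemma \ref{grow} applies to $D_\pm$ there, with $\eta=d/p$. Put $M=(\log p)^{2/3}$.

\begin{lemma}\label{crude}
We have $D_\pm\le p^Cd\,\psi$ on $[0,s_*]$, and
\begin{equation}\label{tails}
\int_M^\infty(1+s)^5wD_\pm\,ds\le\frac dp,\qquad\int_0^\infty\frac{\la g^{(6)}D_\pm}{1+s}\,ds\le\frac{Cd}{\sqrt p}.
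\end{equation}
\end{lemma}

\begin{proof}
Let $t_1\in[0,s_*]$ and $\delta=D(t_1)/\psi(t_1)$. Either $\delta\le Cd/p$, or \eqref{prop} applies. In the second case Lemma \ref{est}(a),(c) gives
$$d\ge\delta\int_{s_*}^{s_*+1}\la g^{(6)}\psi\ge\delta p^{-C}.$$
This proves the pointwise bound.

It follows that $[M,s_*]$ contributes at most $p^Ce^{-M^2/4}d\le d/p^2$ to the first integral. For $s\ge s_*$ we have $zR^6\ge R_*^6$, so Lemma \ref{est}(b),(d) gives $\la g^{(6)}\ge W\ge p^2(1+s)^5w$. This range also contributes at most $d/p^2$.

In the second integral, the range $s\ge c_0\sqrt p$ contributes at most $Cd/\sqrt p$. For $s\le c_0\sqrt p$ we have $s\le s_*$ and $W\psi\le1$, so Lemma \ref{est}(e) gives $\la g^{(6)}D_\pm\le2e^{-p}p^Cd$.
\end{proof}

The next lemma contains the strict gain.

\begin{lemma}\label{S2}
For all $t\in\bR$, with $t_-=\max(-t,0)$,
$$\Sigma(t)\le d\,(1+t_-)^3\Big(\frac C{\sqrt p}-c\,\mathbf 1_{\{t\le-5\}}\Big).$$
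\end{lemma}

\begin{proof}
For $s\ge0$ put
$$F_\pm(s)=-\la g(s)\int_s^\infty\frac{\omega_t(\pm y)}{W(y)}\,dy.$$
Then $\la g(\pm s)\chi_t(\pm s)=\pm\chi_t(\pm\infty)\la g(s)+F_\pm(s)$. Using \eqref{gid} and $\la\bE g(U)=d_--d_+$, we obtain
\begin{align*}
\la\Cov(g(U),\chi_t(U))-m_3(t)={}&-d_+\big(\chi_t(\infty)-\bE\chi_t(U)\big)-d_-\big(\bE\chi_t(U)-\chi_t(-\infty)\big)\\
&+\sum_\pm\big(\bE F_\pm((\pm U)_+)-\bE F_\pm(G_+)\big).
\end{align*}
The two brackets in the first line are nonnegative. By \eqref{dom}, $\bP(|U|>3)\le3^{-5}\bE|G|^5<\frac12$. So these brackets are at least $\frac12\int_3^4\omega_t/W$ and $\frac12\int_{-4}^{-3}\omega_t/W$. For $t\le-5$ both are at least $c(1+t_-)^3$.

We apply \eqref{tay} to the second line. Formula \eqref{theta} holds for $F_\pm$, with $\omega_t(\pm s)$ in place of $\omega_t(s)$. This weight and its first three derivatives are bounded by $C(1+t_-)^3(1+s)^3$. Using $1/R\le s$ and Lemma \ref{est}(b),(d), we get for $s\ne|t|$
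$$\frac{|F_\pm^{(6)}(s)|}{\la g^{(6)}(s)}\le C(1+t_-)^3\Big(\int_s^\infty\frac{(1+y)^3}{W(y)}\,dy+\frac{(1+s)^7}{W(s)}\Big)\le\frac{C(1+t_-)^3}{1+s}.$$
By \eqref{tails}, the integral terms in \eqref{tay} are at most $C(1+t_-)^3d/\sqrt p$.

The only jumps are at $T=|t|$, in $F_+$ if $t>0$ and in $F_-$ if $t<0$. In both cases the third derivative of the weight jumps by $+1$, so again $a_4=z(T)$ and $a_5\ge0$. For $t>0$ the term $z(t)D'(t)$ has already been subtracted in $\Sigma$. For $t<0$ it remains to show that
\begin{equation}\label{jump}
z(T)D_-'(T)\le C(1+T)d/p.
\end{equation}

If $T\le c_0\sqrt p$, apply Lemma \ref{grow} with $s_1=(T-1)_+$ and $s_2=T$. With Lemma \ref{crude} it gives
$$D_-'(T)\le p^Cd(1+1/T)\le p^Cd(1+R(T)),$$
and \eqref{jump} follows from Lemma \ref{est}(e). If $T>c_0\sqrt p$, then by \eqref{tails} there is $s_2\in[T-1,T]$ with $D_-(s_2)\le d/p$. Lemma \ref{grow} with $s_1=s_2-1$ gives $D_-'(T)\le Cd/p$. Since $z(T)\le T$, we again get \eqref{jump}.
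\end{proof}

\section{Touching is impossible}\label{end}

To use the gain in Lemma \ref{S2} we must control $D$ at $-\infty$, where
\begin{equation}\label{inf}
D(t)=-\frac{\bE U}{24}\,t^4+o(t^4).
\end{equation}
Here we use \eqref{touch} and the condition $\bE f=0$.

\begin{lemma}\label{mean}
We have $|\bE U|\le2p^{-3/2}d$.
\end{lemma}

\begin{proof}
Put $\eta=|\bE U|+d/p$. We first show that
\begin{equation}\label{exp}
|D(t)|\le C\eta e^{C|t|}\qquad(t\in\bR).
\end{equation}
By Lemma \ref{S2}, $LD\le(d/p)(1+|t|)^3$ for $t\le0$. By \eqref{bar}, \eqref{inf} and the maximum principle, $D\ge-\eta\nu$ on $(-\infty,0]$. With \eqref{dom} this gives the lower bound in \eqref{exp}.

We now have $LD\le C(d/p)\psi$ on all of $\bR$. Since $D(t_0)=0$, \eqref{prop} forces $D\le C(d/p)\psi$ on $(-\infty,t_0]$. For $t\ge t_0$ apply Lemma \ref{grow} to $v=D+(A+1)^4\eta$, with $s_1=t_0-1$ and $s_2=t_0$. This is allowed because $v\ge0$, $\beta\ge-C$ and $\psi\le C$ on $[-1,\infty)$. It gives $D(t)\le C\eta e^{Ct}$, and \eqref{exp} is proved.

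Since $\bE h(U)=0$ and $h_0$ is odd, $\bE U=\bE h_0(G)-\bE h_0(U)$. Let $\vartheta$ be a smooth cutoff, equal to $1$ on $[-M,M]$ and to $0$ outside $[-M-1,M+1]$, with six derivatives bounded by $C$. Taylor's formula gives
$$\bE(\vartheta h_0)(G)-\bE(\vartheta h_0)(U)=\int_\bR(\vartheta h_0)^{(6)}D.$$
To the two tails of $(1-\vartheta)h_0$ we apply \eqref{tay}. By Lemma \ref{est}(f), \eqref{exp} and \eqref{tails},
$$|\bE U|\le\frac Cp\Big(\eta e^{CM}+\frac dp\Big)\le\frac\eta{\sqrt p}.$$
The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\psi_*$ equal $\psi$ on $[-5,\infty)$ and $-\nu$ on $(-\infty,-6]$, with a fixed smooth interpolation in between. By \eqref{bar} and Lemma \ref{drift}, $L\psi_*\ge-C$ on $(-\infty,-5]$. On the same half-line Lemma \ref{S2} gives $LD\le-cd/p$. So if $\delta=c_1d/p$ with a small absolute constant $c_1>0$, then
\begin{equation}\label{last}
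LD\le\delta L\psi_*
\end{equation}
on $(-\infty,-5]$.

For $-5\le t\le\frac12\sqrt{\log p}$ we have $\psi\ge p^{-1/3}$, so Lemma \ref{S2} gives $\Sigma\le Cp^{-1/6}d\psi$. For larger $t$ use Lemma \ref{S1} and \eqref{ratio}. Together these show that $\Sigma\le\eps_pd\psi$ on $[-5,\infty)$, where $\eps_p$ depends only on $p$ and tends to $0$. As $L\psi\ge\psi$, inequality \eqref{last} holds on all of $\bR$ for large $p$.

The function $D-\delta\psi_*$ tends to $0$ at $+\infty$. It tends to $+\infty$ at $-\infty$, by \eqref{inf} and Lemma \ref{mean}. The maximum principle gives
$$D(t_0)\ge\delta\psi(t_0)>0,$$
contradicting \eqref{touch}. None of the requirements on $p$ depended on $n$. This proves the inequality, and with it $C_p=C_p^\gamma=K_p$.

It remains to check \eqref{asym}. Muckenhoupt's theorem on weighted Hardy inequalities \cite{Mu} states that $N_p\le K_p\le p^{1/p}(p')^{1/p'}N_p$, where
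$$N_p=\sup_{r>0}\Big(\int_r^\infty\phi\Big)^{1/p}\Big(\int_0^r\phi^{-1/(p-1)}\Big)^{1/p'}.$$
With $r=\sigma\sqrt{p-1}$, the expression under the supremum equals
$$\Big(\frac{\bP(G>r)}{\phi(r)}\Big)^{1/p}\Big(\sqrt{p-1}\,e^{-\sigma^2/2}\int_0^\sigma e^{y^2/2}dy\Big)^{1/p'}.$$
The ratio in the first factor lies between $1/(1+r)$ and $2$, and \eqref{asym} follows.
\end{proof}

\section{Discussion}

\subsection{Other centerings}
For $p\ge p_0$, Theorem \ref{main} shows that the odd function $h(x_1)$ is an extremizer in Gaussian space of any dimension. An odd function satisfies $\inf_a\|f-a\|_p=\|f\|_p$. So $K_p$ is also the sharp constant on the cube in $\inf_a\|f-a\|_p\le K_p\|\nabla f\|_p$.

\subsection{Functions with values in Hilbert space}
The same constant works for functions $f$ with values in a Hilbert space, where $|\nabla f|^2=\sum_j\|\pd_jf\|^2$. Apply Theorem \ref{main} to $\langle f,Z\rangle$, with $Z$ a standard Gaussian vector in the span of the values of $f$, and average the $p$-th powers over $Z$. The left side becomes $\|G\|_p^p\,\bE\|f-\bE f\|^p$. On the right side, Minkowski's inequality in $L^{p/2}$ gives $\bE_Z|\nabla\langle f,Z\rangle|^p\le\|G\|_p^p|\nabla f|^p$.

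\subsection{The remaining exponents}
We expect that $C_p=C_p^\gamma$ for all $p\ge2$. The discrete part of the proof, Theorem \ref{key}, holds for $p\ge30$. The larger threshold comes from the one-dimensional estimates, which we did not try to optimize. The present method cannot reach $p$ close to $2$, since it requires $g^{(6)}\ge0$, and $g(s)$ behaves like $s^{p-1}$ near $0$.

\end{document}
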